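# Directional flow of solitons over any velocity window: A nearly ideal soliton diode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of bright solitons by two asymmetric potential wells in the one-dimensional Gross–Pitaevskii equation. The soliton diodes known so far were found numerically and work in narrow velocity windows. We prove that, for any prescribed intervals of speeds and amplitudes and any $\varepsilon>0$, there is a static pair of wells that transmits at least a fraction $1-\varepsilon$ of a soliton from one side and reflects at least that fraction from the other. In both cases the outgoing wave is a soliton, up to an error $\varepsilon$, at all late times. The effect combines quantum reflection with an energy gain that stays finite while the radiated mass tends to zero.

## 1. Introduction

A bright soliton that meets an external potential behaves partly as a particle and partly as a wave. On a slowly varying potential it follows Newton's law [1,2]. On a narrow one it can split and radiate [3,4]. A slow soliton can even rebound from an attractive well, which is called quantum reflection [5].

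Asad-uz-zaman and Al Khawaja [6] combined quantum reflection with the small loss of speed that a soliton suffers in crossing a well. They found numerically that two unequal wells act as a diode, with transmission about $0.99$ and reflection about $0.98$ at speed $0.33$. The velocity window has width about $0.01$, and roughly doubles when the wells are brought closer. They left open the problem of widening the window and raising the efficiency.

The effect has since been found for PT-symmetric potentials [7], waveguide arrays [8], modulated nonlinearity [9], two-component solitons [10] and flat-top solitons [11]. For the cubic equation with a real potential, the later windows are $0.324\le v\le0.338$ for two barriers [10] and one of width $0.019$ for two wells [11]. Two coupled components give windows such as $0.487\le v\le 0.565$ [10]. To our knowledge, all these results rest on simulations or approximate models, and no soliton diode has been proved to exist.

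In this letter we prove that the window can be arbitrarily wide and the loss arbitrarily small, simultaneously and for a whole range of amplitudes. We keep the equation of Ref. [6], with a real, static, purely attractive potential.

The main new element is a weak ripple on the floor of a deep well. A small change of velocity made at high speed produces a large change of energy, as in the Oberth effect of rocketry. An energy gain paid for by a trapped part of the soliton was studied in Ref. [12]. Here the part left behind is arbitrarily small.

## 2. Theoretical Model

We consider
$$i\psi_t=-\tfrac12\psi_{xx}+V(x)\psi-|\psi|^2\psi. \tag{1}$$
For real $V\in C_c^\infty$ and $H^2$ data, the solution is global and conserves the energy and the mass $N=\|\psi\|^2$ [13]. Here $\|\cdot\|$ is the $L^2$ norm. The free soliton profiles, of mass $2A$, are
$$S_{A,v,X,\phi}(x)=A\,\mathrm{sech}[A(x-X)]\,e^{iv(x-X)+i\phi}.$$

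Fix an even smooth function $\chi$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $(-1,1)$, and has $\chi'<0$ on $(\frac12,1)$. With $x_r=-2/h$ and $x_s=2/h$, take
$$V(x)=U(hx)+V_r(x-x_r)+V_s(x-x_s), \tag{2}$$
where
$$U(y)=-\tfrac12K^2\chi(y+2)-\tfrac12B^2\chi(y-2),$$
$$V_r(x)=2\kappa\sqrt K\,\chi(x)\cos[(2K-1)x],\qquad V_s(x)=-\tfrac18q^2\chi(qx).$$
This is a pair of broad wells with flat floors. The left floor carries the *ripple* $V_r$ and the right floor carries the narrow *shaft* $V_s$. For large $K$ and small $h$ we have $V\le0$.

For incidence from the left, the transport coefficients are
$$T=\frac1N\int_{3/h}^\infty|\psi|^2dx,\qquad R=\frac1N\int_{-\infty}^{-3/h}|\psi|^2dx .$$
For incidence from the right, the two are interchanged.

## 3. Results: The Diode Behavior

**Theorem.** *Let $0<v_-<v_+$, $0<A_-\le A_+$ and $\varepsilon>0$. There are $B,q,\kappa,K,h$ such that $V\le0$ and the following holds for all $v_0\in[v_-,v_+]$, $A_0\in[A_-,A_+]$, $X_0\ge4/h$ and $\phi_0$.*

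*Let $\psi(0)\in H^2$ be within $H^1$ distance $h$ of $S_{A_0,v_0,-X_0,\phi_0}$ (left incidence) or of $S_{A_0,-v_0,X_0,\phi_0}$ (right incidence). Then there are $v_{\rm out}>0$ and functions $X(t),\phi(t)$, with $X(t)/t\to v_{\rm out}$, such that for all large $t$*
$$\|\psi(t)-S_{A_0,v_{\rm out},X(t),\phi(t)}\|\le\varepsilon .$$
*Moreover, for all large $t$:*

- *for left incidence, $T\ge1-\varepsilon$ and $v_{\rm out}>v_+$;*
- *for right incidence, $R\ge1-\varepsilon$ and $|v_{\rm out}-v_0|\le\varepsilon$.*

The mechanism is as follows. A soliton from the right meets the shaft first and undergoes quantum reflection. A soliton from the left first falls into the deep well and reaches a speed close to $K$. The ripple reflects a fraction $O(\kappa^2/K)$ of its mass, taken mainly from its slower Fourier components. Its speed therefore rises by an amount of order $\kappa^2/K$, and its energy per unit mass by an amount of order $\kappa^2$. It leaves the well fast enough to cross the shaft almost undisturbed.

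To prove this, we first show how to follow the soliton in the presence of radiation. We then treat each well separately and finally combine them.

**Conventions.** Put
$$c=A_-/8,\qquad \Lambda=(6A_++1)(12A_++3),\qquad B=40\Lambda/c .$$
We choose $q,\kappa,K,1/h$ in this order, each large compared with the preceding ones. Constants $C$ and $O(\cdot)$ depend only on $A_\pm,v_\pm,\chi$. A subscript $\kappa$ or $K$ allows dependence on the parameters up to that one. The symbol $o(1)$ refers to $h\to0$ with the other parameters fixed.

All estimates are uniform in the initial data. Amplitudes will stay close to $A_0$, so we assume $A_-/2\le A\le2A_+$ throughout.

We use two elementary estimates. Energy conservation and $\|\psi\|_\infty^2\le\|\psi\|\|\psi_x\|$ give
$$\|\psi_x\|^2\le C\Big(1+\int|V||\psi|^2\Big),\quad\text{hence}\quad\|\psi_x\|\le CK,\quad\|\psi\|_\infty\le C\sqrt K. \tag{3}$$
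If $a$ has residual $\mathcal R=ia_t+\frac12a_{xx}-Va+|a|^2a$, then pairing the equation for $\eta=\psi-a$ with $\eta$ gives
$$\tfrac{d}{dt}\|\eta\|\le\|a\|_\infty\big(\|a\|_\infty+\|\psi\|_\infty\big)\|\eta\|+\|\mathcal R\|. \tag{4}$$

### Following the soliton

We identify the soliton with an eigenvalue $\mu=A+iv$ of the Zakharov–Shabat problem [14]
$$f_x=\mathsf Mf,\qquad \mathsf M=\begin{pmatrix}\mu/2&\psi\\-\bar\psi&-\mu/2\end{pmatrix},\qquad 0\neq f\in H^1(\mathbb R;\mathbb C^2).$$
Lemmas 1–4 adapt known tools: eigenvalue perturbation theory [15,16], the Bäcklund approach to $L^2$ stability [17], and adiabatic motion [1,2]. We prove them in the form we need. Define
$$s=\frac{|f_2|^2-|f_1|^2}{|f|^2},\qquad m=-\frac{2f_1\bar f_2}{|f|^2},\qquad r=\psi-Am,\qquad d=\|r\|,$$
so that $s^2+|m|^2=1$.

**Lemma 1.** *We have $d^2=N-2A$ and $s(\pm\infty)=\pm1$. There is $d_0>0$ such that, if $d\le d_0$ and $X$ is any zero of $s$, then:*

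1. *$\|\psi-S_{A,v,X,\phi}\|\le Cd$ for some $\phi$, and $\|s-\mathrm{sgn}(\cdot-X)\|_{L^1}\le C$;*
2. *$|f(y)|^2\le2e^{-2c|y-x|}|f(x)|^2$ whenever $x$ lies between $X$ and $y$;*
3. *$|\int f_1f_2|\ge|f(X)|^2/(4A)$.*

*Proof.* Differentiation gives
$$(|f|^2)_x=-As|f|^2,\quad s_x=2\mathrm{Re}(\psi\bar m)-A|m|^2,\quad m_x=(iv+As)m-2s\psi. \tag{5}$$
Thus $|r|^2=|\psi|^2-As_x$. Since $|s|\le1$, both $r$ and $m$ lie in $L^2$, so $s$ has limits of modulus one. The decay of $f$ fixes their signs, and integration gives $d^2=N-2A$.

For $x\ge X$ let $z=-f_1/f_2$. Then $|z(X)|=1$, and
$$m=\frac{2z}{1+|z|^2},\qquad s=\frac{1-|z|^2}{1+|z|^2},\qquad z_x=(-A+iv)z-r-\bar rz^2 .$$
While $|z|\le2$, Duhamel's formula bounds $z-z(X)e^{(-A+iv)(x-X)}$ by $Cd$ in $L^2$ and $L^\infty$. Hence $|z|<2$ persists for small $d$. For $x\le X$ the same argument applies to $1/\bar z$.

This proves part 1, and also $|s-\tanh A(x-X)|\le\frac12$. Integrating the first equation in (5) then gives part 2.

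For part 3, normalize $|f(X)|=1$. The product $p=f_1f_2$ satisfies $|p(X)|=\frac12$ and
$$(p/|f|^4)_x=(rf_2^2-\bar rf_1^2)/|f|^4 .$$
By part 2, $\big|p-p(X)|f|^4\big|\le Cd|f|^2$. Also $|f|^2\ge e^{-A|x-X|}$, so $\int|f|^4\ge1/A$. Therefore $|\int p|\ge1/(2A)-Cd$. ∎

We call $X$ the position of the soliton. By part 1 it is determined up to $O(1)$, and all positions below are meant to this accuracy.

The essential spectrum is the imaginary axis, and a generalized eigenvector would force $\int f_1f_2=0$. So $\mu$ is isolated and algebraically simple. Along a solution of (1), the pair $(\mu,f)$ therefore continues as a $C^1$ function of $t$ while $d\le d_0$ [18].

**Lemma 2.** *Let $\psi=S_{A,v,X,\phi}+\eta$ with $\|\eta\|$ small. Put $Q=|S_{A,v,X,\phi}|$ and $\tilde\eta=e^{-iv(x-X)-i\phi}\eta$. Then $\psi$ has an eigenvalue $\mu'$, with $d^2\le C\|\eta\|$ and position $X+O(1)$, such that*
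$$\mu'-(A+iv)=\int\Big(Q\,\mathrm{Re}\,\tilde\eta-\frac iAQ'\,\mathrm{Im}\,\tilde\eta\Big)+O\Big(\|\eta\|\int|\eta|e^{-2c|x-X|}\Big).$$

*Proof.* Take $X=\phi=0$ and $\mu=A+iv$. The soliton has eigenfunction $f^0=\mathrm{sech}(Ax)\,(e^{-\bar\mu x/2},-e^{\bar\mu x/2})$. By Lemma 3.1 of Ref. [17], after scaling and a gauge change, $\psi$ has an eigenpair with $|\mu'-\mu|+\|f-f^0\|_\infty\le C\|\eta\|$. Integrating the derivative of $f^0_1f_2-f^0_2f_1$ gives
$$(\mu'-\mu)\int(f_1^0f_2+f^0_2f_1)=-2\int(\eta f_2^0f_2+\bar\eta f_1^0f_1).$$
Replacing $f$ by $f^0$ yields the formula and its error term. The other claims follow from Lemma 1. ∎

We measure the force near a point $y$ by
$$F(y)=\sup_x|V'(x)|e^{-c|x-y|}.$$
A bounded shift of $y$ changes $F$ by a bounded factor.

**Lemma 3.** *While $d\le d_0$,*
$$\dot\mu=-i\int V'P,\qquad P=\frac{f_1f_2}{\int f_1f_2},\qquad|P|\le Ce^{-2c|x-X|}, \tag{6}$$
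*and hence $|\dot\mu|\le CF(X)$. For each sufficiently large $\varrho$ there is a $C^1$ function $Y(t)$ with*
$$|Y-X|\le C,\qquad|\dot Y-v|\le C/\varrho+C_\varrho F(X). \tag{7}$$

*Proof.* Let $\sigma_3=\mathrm{diag}(1,-1)$ and
$$\mathsf W=\frac i2\begin{pmatrix}\mu^2/2+|\psi|^2-V&\mu\psi+\psi_x\\-\mu\bar\psi+\bar\psi_x&-\mu^2/2-|\psi|^2+V\end{pmatrix}.$$
Equation (1) gives $\mathsf M_t-\mathsf W_x+[\mathsf M,\mathsf W]=\frac12(\dot\mu+iV')\sigma_3$. With $g=f_t-\mathsf Wf$, the function $w=f_1g_2-f_2g_1$ therefore satisfies
$$w_x=-(\dot\mu+iV')f_1f_2 .$$
It vanishes at $\pm\infty$, so integration and Lemma 1 give (6). Integrating from $x$ away from $X$, and using part 2 of Lemma 1, also gives
$$|w(x)|/|f(x)|^2\le C\,[F(X)+F(x)].$$

The term $\mathsf Wf$ in $f_t$ contributes
$$Av|m|^2-v\,\mathrm{Re}(\psi\bar m)-\mathrm{Im}(\psi_x\bar m)-As\,\mathrm{Im}(\psi\bar m)$$
to $s_t$. By (5) this is an $x$-derivative. Adding the contribution of $g$, we obtain
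$$s_t=-\big(vs+\mathrm{Im}(\psi\bar m)\big)_x+4\,\mathrm{Re}(w\bar f_1\bar f_2)/|f|^4. \tag{8}$$

Set $I(y,t)=\int\chi((x-y)/\varrho)\,s\,dx$. By part 1 of Lemma 1,
$$I=2\int_0^{y-X}\chi(x/\varrho)\,dx+O(1),\qquad I_y=2\chi((y-X)/\varrho)+O(1/\varrho).$$
So $I$ has a unique zero $Y$, with $|Y-X|\le C$ and $I_y(Y)\ge1$. Since $\|\psi\bar m\|_{L^1}\le C$, Eq. (8) gives
$$|I_t+vI_y|\le C/\varrho+C_\varrho F(X)\quad\text{at }y=Y.$$
Now use $\dot Y=-I_t/I_y$. ∎

**Lemma 4.** *Suppose that $d\le d_0/2$ at the starting time.*

*(a) Let $J$ be an interval, possibly unbounded, and put $F_J=\sup_JF+\int_JF$. Suppose the soliton starts in $J$ with speed $v_1\ge v_-/2$, and $F_J/v_1$ is below a small constant. Then it runs through $J$ in its initial direction with $|\dot Y|\ge v_1/2$. The total variation of $\mu$ on the way is at most $CF_J/v_1$.*

*(b) For times $O(1/h)$, while $X$ stays at distance at least $\frac12h^{-1/2}$ from $x_r$ and $x_s$, the amplitude changes by $O_K(h)$. Moreover, $(hX,v)$ stays within $o(1)$ of the solution of $y'=v$, $v'=-U'(y)$ with the same initial data. The primes on $y$ and $v$ refer to the slow time $ht$.*

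*Proof.* (a) Fix $\varrho$ with $C/\varrho\le v_-/16$. While $v$ has changed by at most $v_1/4$, Eq. (7) gives $|\dot Y|\ge v_1/2$. Thus $\int|\dot\mu|\,dt\le CF_J/v_1$. This bound keeps the change of $v$ below $v_1/4$, and keeps $d^2=N-2A$ below $d_0^2$.

(b) Here $F(X)=O_K(h)$, and (6) gives $\dot\mu=-ihU'(hY)+O_K(h^2)$. The real part bounds the change of $A$. By (7), the pair $(hY,v)$ solves Newton's equations in slow time with error at most $C/\varrho+C_{K,\varrho}h$. Apply Gronwall's inequality, let $h\to0$, and then let $\varrho\to\infty$. ∎

### The left well: energy gain

Put $\ell_r=K^{1/8}$ and $G_A(y)=2A^2y/\sinh(Ay)$, and define
$$\gamma(A)=\frac1A\int_0^2\sin y\;|G_A'(2y)|\Big(\int\chi(x)\chi(x+y)\,dx\Big)dy .$$
This function is smooth, and it is positive because $2<\pi$.

**Lemma 5.** *Suppose that at some time $\psi$ is within $CK^{-2}$ in $L^2$ of $S_{A,u,X,\phi}$, with $|u-K|\le C/K$ and $X=x_r-\ell_r+O(1)$. Then at a later time $\psi$ has an eigenvalue $A'+iu'$, with position $x_r+\ell_r+O(1)$, such that*
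$$A'=A+O_\kappa(K^{-1}),\qquad u'=u+\kappa^2\gamma(A)K^{-1}+O_\kappa(K^{-5/4}).$$

*Proof.* Move $x_r$ to the origin and remove the constant floor by a phase factor. Shift time and phase so that the given soliton is a snapshot of the free solution
$$S=Q(x-ut)\,e^{iux-i(u^2-A^2)t/2},\qquad Q(x)=A\,\mathrm{sech}\,Ax .$$
We let $\sigma=Kt$ run from $-\ell_r+O(1)$ to $\ell_r$.

Write $V_r=\sqrt K(be^{2iKx}+\bar be^{-2iKx})$ with $b=\kappa\chi e^{-ix}$. Define
$$\beta(x,\sigma)=-i\int_0^\infty\bar b(x+y)\,Q(x+2y-\sigma)\,dy,$$
$$\alpha(x,\sigma)=-i\int_0^\infty b(x-y)\,\beta(x-y,\sigma-y)\,dy .$$
These solve $i(\beta_\sigma-\beta_x)=\bar b\,Q(x-\sigma)$ and $i(\alpha_\sigma+\alpha_x)=b\beta$. Together with their derivatives, they obey
$$|\beta|\le C_\kappa e^{-A|x+\sigma|}\mathbf 1_{x\le1},\qquad|\alpha|\le C_\kappa e^{-A|x-\sigma|}\mathbf 1_{x\ge-1}. \tag{9}$$

With $E_n=e^{inKx-iK^2t/2}$, take
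$$a=S+\frac{\beta E_{-1}}{K^{1/2}}+\frac{\alpha E_1}K-\frac{b\,Q(x-\sigma)E_3}{4K^{3/2}}-\frac{\bar b\beta E_{-3}}{4K^2}.$$
For any profile $p(x,\sigma)$,
$$(i\partial_t+\tfrac12\partial_x^2)(pE_n)=\big[\tfrac12(1-n^2)K^2p+iK(p_\sigma+np_x)+\tfrac12p_{xx}\big]E_n .$$
On the support of $b$ we have $S=Q(x-\sigma)E_1+O(\ell_r/K)$.

In the residual, the $\beta$ term and the $E_3$ term therefore cancel $V_rS$, up to $O_\kappa(\ell_rK^{-1/2})$. The $\alpha$ term and the $E_{-3}$ term cancel $K^{-1/2}V_r\beta E_{-1}$. All remaining terms, including the nonlinear ones, are $O_\kappa(K^{-1/2})$ in $L^2$. The rest of $V$ lies at distance at least $1/(2h)$ and contributes $o(1)$. Thus
$$\|\mathcal R\|\le C_\kappa\ell_rK^{-1/2}.$$

By (9), $a-S$ is exponentially small in $\ell_r$ at the start. The passage lasts $O(\ell_r/K)$, so by (3) the Gronwall exponent in (4) is $O_\kappa(K^{-3/8})$. Hence, at $\sigma=\ell_r$,
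$$\|\psi-a\|\le C_\kappa\ell_r^2K^{-3/2}=C_\kappa K^{-5/4}.$$

At this time apply Lemma 2 to $\eta=\psi-S$. We have $\|\eta\|=O_\kappa(K^{-1/2})$. The weighted integral of $|\eta|$ is only $O_\kappa(K^{-1})$, because $\beta$ vanishes for $x>1$. The error in Lemma 2 is therefore $O_\kappa(K^{-3/2})$. In its main term we may replace $\tilde\eta$ by $\alpha/K$, at a cost $O_\kappa(K^{-5/4})$. This already gives the estimate for $A'$.

For $x\ge1$,
$$\alpha=-\int_0^2\Gamma(y)\,Q(x-\sigma+2y)\,dy,$$
where
$$\Gamma(y)=\int b(x)\bar b(x+y)\,dx=\kappa^2e^{iy}\int\chi(x)\chi(x+y)\,dx .$$
Since $\int Q(x)Q(x+y)\,dx=G_A(y)$, we have $\int Q'(x)Q(x+2y)\,dx=|G_A'(2y)|$ for $y>0$. Consequently
$$u'-u=\frac1{AK}\int_0^2\mathrm{Im}\,\Gamma(y)\,|G_A'(2y)|\,dy+O_\kappa(K^{-5/4}),$$
which is the stated formula. ∎

### The right well: quantum reflection

In linear theory, a narrow nonresonant well acts as a hard wall [19]. We need a nonlinear version, valid on a time interval that grows with $q$. The broad well speeds the soliton up enough to keep that interval short. Put $\ell_s=(5/c)\log q$.

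**Lemma 6.** *Suppose that at some time $\psi$ is within $C/q$ in $L^2$ of $S_{A,-u,X,\phi}$, with $B\le u\le C$ and $X=x_s+\ell_s+O(1)$. Suppose also that the mass in the left well stays below $K^{-2}$ for the following time $2\ell_s/u+O(1)$. At the end of that time, $\psi$ is within $Cq^{-2/3}$ of $S_{A,u,X,\phi'}$ for some $\phi'$.*

*Proof.* Move $x_s$ to the origin and remove the floor by a phase factor. With $\mu=A+iu$, the odd two-soliton solution [14] of the free equation is
$$\Phi=2Au\,e^{i(A^2-u^2)t/2}\,\frac{\mu e^{-Aut}\sinh\bar\mu x+\bar\mu e^{Aut}\sinh\mu x}{u^2\cosh2Ax+|\mu|^2\cosh2Aut+A^2\cos2ux}.$$
Its denominator is at least $u^2(\cosh2Ax+\cosh2Aut)$. Hence $|\Phi|\le2A|\mu|/u\le6A_+$, and $\Phi$ and its derivatives are $O(e^{-A||x|-u|t||})$.

Keeping the leading exponentials shows that $\Phi\mathbf 1_{x>0}$ is within $Ce^{-Au|t|}$ in $L^2$ of a single soliton. That soliton has amplitude $A$, velocity $u\,\mathrm{sgn}\,t$ and position $u|t|+A^{-1}\log(|\mu|/u)$. Shift time and phase so that it is the given soliton at the starting time $-t_1$, where $t_1=\ell_s/u+O(1)$.

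Let $Z''=-\chi Z/4$, with $Z=1$ for $x\le-1$. On $[-1,1]$ we have $Z\ge1-(x+1)^2/8>0$, so $Z'(1)<0$. Rescale $Z$ so that $Z'=1$ for $x\ge1$. Then $\zeta=Z-\max(x,0)$ is constant on each of $x\le-1$ and $x\ge1$. Take
$$a=\Phi\,\mathbf 1_{x>0}+q^{-1}\Phi_x(0,t)\,\chi(x)\,\zeta(qx).$$

For $|x|\le1/q$ this equals
$$q^{-1}\Phi_x(0,t)Z(qx)+\big(\Phi-x\Phi_x(0,t)\big)\mathbf 1_{x>0}.$$
The first term is annihilated by $\frac12\partial_x^2-V_s$. The second is $O(x^3)$, because $\Phi$ is odd. So $a\in H^2$, and both $a$ and $\mathcal R$ are $O(1/q)$ in this region.

For $|x|\ge1/q$ the shaft vanishes and $\zeta$ is locally constant. The correction to $\Phi\mathbf 1_{x>0}$ is then $O(1/q)$ together with its derivatives, and is supported in $|x|\le1$. The distant part of $V$ contributes $o(1)$. Altogether,
$$\|\mathcal R\|\le C/q,\qquad\|a_x\|\le C,\qquad\|a\|_\infty\le6A_++1 .$$

Let $\eta=\psi-a$. Initially $\|\eta\|\le C/q$. The hypothesis on the left well gives $\int|V||\psi|^2\le C(1+q^2\|\eta\|^2)$. By (3), $\|\eta_x\|\le C(1+q\|\eta\|)$.

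As long as $\|\eta\|\le q^{-2/3}$, we therefore have $\|\eta\|_\infty^2\le Cq^{-1/3}\le1$, and the growth rate in (4) is at most $\Lambda$. Our choice of $B$ gives $e^{2\Lambda t_1}\le Cq^{1/4}$. Thus
$$\|\eta\|\le Cq^{-3/4}\log q<q^{-2/3},$$
so the bound persists up to $t=t_1$. At that time $a$ is within $C/q$ of the outgoing soliton. ∎

### The two wells in series

*Proof of the Theorem.* By Lemma 2, the initial state has an eigenvalue $A_0\pm iv_0+O(h)$, with $d^2=O(h)$. We follow the amplitude and the energy per unit mass,
$$\mathcal E=\tfrac12v^2+U(hX).$$
Outside the zones $|x-x_r|<\ell_r$ and $|x-x_s|<\ell_s$, the line consists of four kinds of stretches.

- On $|x|\ge4/h$ we have $F_J=O_K(h)$.
- On $\ell_r\le|x-x_r|\le h^{-1/2}$ we have $F_J\le C_\kappa K^{3/2}e^{-c\ell_r}+o(1)\le K^{-4}$.
- On $\ell_s\le|x-x_s|\le h^{-1/2}$ we have $F_J\le Cq^3e^{-c\ell_s}+o(1)\le Cq^{-2}$.
- The remaining stretches lie in $|x|\le 4/h$, at distance at least $h^{-1/2}$ from $x_r$ and $x_s$.

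On the first three kinds, Lemma 4(a) shows that $A$ and $\mathcal E$ change by $O(F_J)$.

On the fourth kind we use Lemma 4(b). The energy will always exceed $v_-^2/4$, and $U\le0$, so the Newtonian speed is bounded below. By (7), $\dot Y$ keeps its sign. The stretch is thus crossed in time $O(1/h)$, with $A$ changing by $O_K(h)$ and $\mathcal E$ by $o(1)$.

*Right incidence.* When the soliton reaches $x_s+h^{-1/2}$, we have $d^2=O_K(h)$. Let $\omega=\chi(1+hx/2)$, which equals $1$ on the left well and vanishes for $x\ge0$. At this time $\int\omega|\psi|^2=O_K(h)$ by Lemma 1. By (3),
$$\frac d{dt}\int\omega|\psi|^2=\int\omega'\,\mathrm{Im}(\bar\psi\psi_x)=O(hK).$$
The approach and the rebound take a time $O(h^{-1/2})$. The mass in the left well therefore stays below $K^{-2}$.

At $x_s+\ell_s$ we have $d\le C/q$, and the speed satisfies $u^2=B^2+v_0^2+O(q^{-2})$. Lemmas 6 and 2 give an outgoing soliton with
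$$A=A_0+O(q^{-2/3}),\qquad\mathcal E=\tfrac12v_0^2+O(q^{-2/3}).$$
It crosses the stretches to its right and escapes to $+\infty$, and these estimates remain valid.

*Left incidence.* At $x_r-\ell_r$ we have $d\le CK^{-2}$ and $|v-K|\le C/K$. Lemma 5 applies. On reaching $x_s-h^{-1/2}$, the soliton has
$$A=A_0+O_\kappa(K^{-1}),\qquad\mathcal E=\tfrac12v_0^2+\kappa^2\gamma(A_0)+O_\kappa(K^{-1/4}). \tag{10}$$
Its speed there is at least $\kappa/C$.

On $J=[x_s-h^{-1/2},x_s+h^{-1/2}]$ we have $F_J\le Cq^3$. By Lemma 4(a), the soliton crosses the shaft with a change $O(q^3/\kappa)$ in $\mu$. It then escapes to $+\infty$, with
$$A=A_0+O(q^3/\kappa),\qquad v=\kappa\sqrt{2\gamma(A_0)}+O(q^3/\kappa).$$

*Conclusion.* In both cases $\mu$ has finite variation on the last half-line, so $v(t)$ tends to a limit $v_{\rm out}>0$. Since $F(X(t))\to0$, Eq. (7) with $\varrho$ arbitrarily large gives $X(t)/t\to v_{\rm out}$.

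Our order of choosing the parameters makes $|A-A_0|$, and hence $d^2=N-2A$, as small as we wish at all late times. Part 1 of Lemma 1 now gives the soliton approximation and the bounds on $T$ and $R$. The claims about $v_{\rm out}$ follow from the estimates above. ∎

The transmitted soliton in this construction is much faster than the incident one. If a barrier is allowed, the gain can be moderate and prescribed.

**Corollary.** *Let $A_-=A_+=A_0$ and fix $E>(v_+^2-v_-^2)/2$. Choose $\kappa$ and $V_0$ so that*
$$\kappa^2\gamma(A_0)=E,\qquad v_+^2/2<V_0<v_-^2/2+E .$$
*Replace the right well and its shaft by the barrier $V_0\chi(hx-2)$. For large $K$ and then small $h$, the scattering conclusions of the Theorem hold. For left incidence, $|v_{\rm out}-(v_0^2+2E)^{1/2}|\le\varepsilon$.*

*Proof.* Lemma 4(b) now applies across the whole barrier. By (10), the soliton from the left has $\mathcal E>V_0$, so it passes. The soliton from the right has $0<\mathcal E<V_0$. The slope at its turning point is nonzero, so it returns in bounded slow time. In both cases $\mathcal E$ changes by $o(1)$ at the barrier, and the escape argument is unchanged. ∎

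## 4. Discussion and Conclusions

Two static attractive wells can rectify the flow of solitons over any compact range of positive speeds and amplitudes, with any efficiency below one. This answers the question raised in Ref. [6]. There, the width of the window is set by a small loss of speed. Here the change of speed is also small, but it takes place at speed $K$. The resulting energy gain $\kappa^2\gamma(A)$ can be chosen freely, while the radiated mass $O_\kappa(1/K)$ tends to zero.

Two features of the result reflect real constraints.

First, the window cannot extend to infinite speed. The proof of Lemma 4(a) applies to every $V\in C_c^\infty$ with $J=\mathbb R$. It shows that fast solitons pass in both directions, with loss $O(1/v)$.

Second, time reversal restricts the exit speed. The complex conjugate of the transmitted state is within $\varepsilon$ of a left-moving soliton of speed $v_{\rm out}$, and it crosses the device to the left. A diode that reflects every input within $L^2$ distance $\varepsilon$ of the solitons in its window must therefore have $v_{\rm out}$ outside that window. The Corollary places the lowest exit speed as close above $v_+$ as desired.

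The construction is asymptotic. The wells are deep and long, the tolerance $h$ on the input is small, and we have not optimized the parameters. How short and shallow a diode can be for a given window and efficiency remains open. That question matters for realizations in condensates and optical waveguides.
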